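\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}

\newtheorem{statement}{}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
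\theoremstyle{remark}
\newtheorem{remark}[statement]{Remark}

\title{Branched Holomorphic Affine Connections\\ on Simply Connected Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there is a simply connected compact complex manifold of dimension $n$ with a branched holomorphic affine connection if and only if $n \ge 3$.
For every $n \ge 3$ the connection can be taken torsion-free and the manifold non-Moishezon.
Hence the restrictions found by Biswas and Dumitrescu for flat branched affine and projective structures on simply connected manifolds both fail without flatness.
We also construct branched affine connections on a simply connected threefold with trivial canonical bundle, and on a simply connected sixfold with no nonconstant meromorphic function.
\end{abstract}

\section*{Introduction}

\subsection*{Definition and Examples}

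Few compact complex manifolds admit a holomorphic connection on their tangent bundle.
One obtains a much larger class by letting the connection degenerate along a divisor, in the way a local biholomorphism degenerates to a ramified covering.
This was done on Riemann surfaces by Mandelbaum \cite{mandelbaum}, and in any dimension, for any Cartan geometry, by Biswas and Dumitrescu \cite{bd1}.
In the affine case their definition reads as follows.
Let $M$ be a connected complex manifold of dimension $n$.

\begin{definition*}
A \emph{branched holomorphic affine connection} on $M$ is a triple $(E, \nabla, \varphi)$, where
\begin{itemize}
\item $E$ is a holomorphic vector bundle of rank $n$ on $M$, and $\nabla$ is a holomorphic connection on $E$;
\item $\varphi \in H^0(M, \Omega^1_M \otimes E)$ is a homomorphism $T_M \to E$ that is invertible on a nonempty open set.
\end{itemize}
The zero divisor of $\det \varphi$ is the \emph{branching divisor}.
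The triple is \emph{torsion-free} if $d^\nabla \varphi = 0$, and \emph{flat} if in addition $\nabla$ has zero curvature.
\end{definition*}

This is \cite[Definition 2.1]{bd1} for the model $(\C^n \rtimes \GL(n, \C))/\GL(n, \C)$: the linear part of the Cartan form is $\nabla$ and its translation part is $\varphi$.
Torsion-free geometries are called \emph{normal} in \cite{bd1}.
We list some basic instances.

\paragraph*{Unbranched connections}
If the branching divisor is empty, $\varphi$ identifies $E$ with $T_M$ and we recover the usual holomorphic affine connections.
Complex tori and Hopf manifolds are examples.

\paragraph*{Ramified coverings of tori}
If $f : M \to \C^n/\Gamma$ is generically finite and dominant, the trivial bundle with its trivial connection and $\varphi = df$ form a flat triple.

\paragraph*{Twisted one-forms}
Let $L_1, \dots, L_n$ be line bundles on $M$ with holomorphic connections, and let $\varphi^j \in H^0(M, \Omega^1_M \otimes L_j)$ be forms with $\varphi^1 \wedge \dots \wedge \varphi^n \not\equiv 0$.
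They define a branched affine connection with $E = \bigoplus L_j$, which in general has torsion.

\paragraph*{The associated projective connection}
The affine group embeds in $\PGL(n+1, \C)$, with an open orbit in $\CP^n$.
By extension of the structure group, a branched affine connection defines a \emph{branched holomorphic projective connection}, that is, a branched Cartan geometry modelled on $\CP^n$.
The latter is normal in the sense of \cite{bd1} if the former is torsion-free.

\subsection*{Main Results}

Suppose that $M$ is compact and simply connected.
Using the developing map, Biswas and Dumitrescu proved two restrictions \cite[Proposition 3.2]{bd1}, see also \cite{bd2}:
\begin{itemize}
\item[(a)] $M$ has no \emph{flat} branched affine connection;
\item[(b)] if $M$ has a \emph{flat} branched projective connection, then $M$ is Moishezon.
\end{itemize}
They removed the flatness assumption from both statements when $M$ is a K\"ahler Calabi--Yau manifold \cite[Section 6]{bd1}.

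For unbranched connections, Dumitrescu and McKay conjectured that (a) holds without flatness, and proved this when $M$ has algebraic dimension zero \cite{dumitrescu-mckay}.
There is a parallel conjecture for unbranched projective connections \cite{bd3}.
Garcia extended the theorem of Dumitrescu and McKay to the branched connections that he calls \emph{spiral}, a condition on the geodesics near the branching divisor \cite[Theorem 5.11]{garcia}.

These works leave open whether (a) and (b) hold for branched connections that are not flat.
We show that both fail, even for torsion-free connections, and we find the dimensions in which (a) fails (theorems \ref{theorem_torsion_free} and \ref{theorem_surfaces}).

\begin{theoremx}\label{theorem_A}
Let $n \ge 1$.
There is a simply connected compact complex manifold of dimension $n$ with a branched holomorphic affine connection if and only if $n \ge 3$.
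Moreover, for every $n \ge 3$ there is such a manifold $M$ with the following properties:
\begin{itemize}
\item[(i)] the branched affine connection is torsion-free, so that $M$ also has a normal branched projective connection;
\item[(ii)] $M$ is not Moishezon.
\end{itemize}
\end{theoremx}

The second result shows that the K\"ahler assumption of Biswas and Dumitrescu and the spiral assumption of Garcia cannot be dropped (theorems \ref{theorem_calabi_yau} and \ref{theorem_dimension_zero}).

\begin{theoremx}\label{theorem_B}
Branched holomorphic affine connections exist on
\begin{itemize}
\item[(i)] a simply connected compact complex threefold with trivial canonical bundle;
\item[(ii)] a simply connected compact complex sixfold of algebraic dimension zero.
\end{itemize}
\end{theoremx}

We do not claim that the connections of theorem \ref{theorem_B} are torsion-free.
All our examples have a nonempty branching divisor, so they do not contradict the conjectures of \cite{dumitrescu-mckay} and \cite{bd3}.
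They do show that a proof of the first one must use the invertibility of $\varphi$ at every point.
Our examples are not K\"ahler, and we do not treat K\"ahler manifolds of dimension at least $3$.
There, an example would be a bundle with a holomorphic connection and no flat one, as in the question of Atiyah \cite{atiyah}.

The proofs rest on two constructions.
The first is a torus bundle whose characteristic class is the sum of a holomorphic $2$-form and a divisor.
On its total space, the obstruction to a holomorphic connection on the line bundle of the divisor vanishes, although the line bundle is not flat.
Without the divisor, this is the known construction of non-closed holomorphic $1$-forms on simply connected elliptic bundles over K3 surfaces, see \cite{brunella} and \cite[Theorem 6.1]{bd4}.
The general theory of such bundles is in \cite{hofer}.

The second construction is needed to cancel the torsion.
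It is a Kummer-type quotient of a covering of an abelian variety, whose differential vanishes at all the fixed points of the involution.
The interplay of the multiplicities $2$ and $3$ is the one found in Campana's simply connected surfaces with non-classical multiple fibres \cite{campana}.

\subsection*{Structure of the Paper}

Section \ref{section_bundles} constructs the torus bundles and the connections on line bundles over them.
Section \ref{section_bases} constructs their bases and the twisted $1$-forms that will make up $\varphi$.
In section \ref{section_examples} we assemble the examples.
Section \ref{section_surfaces}, which is independent of the others, excludes dimensions $1$ and $2$.

\subsection*{Notations}

We write $\Omega^1_M$, $T_M$ and $K_M$ for the holomorphic cotangent, tangent and canonical bundles of $M$, and $L^k$ for the tensor powers of a line bundle.
The class in $H^2$ of a closed form $\omega$ or of a divisor $Z$ is $[\omega]$ or $[Z]$.
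A \emph{lattice} in a real vector space is a discrete cocompact subgroup.
We often omit the pull-back sign for forms and bundles along a bundle projection.

\section{Torus Bundles and Logarithmic Forms}\label{section_bundles}

\subsection{The Bundle Attached to Two-Forms and a Divisor}

Let $B$ be a simply connected compact complex manifold, $Z$ an effective divisor on $B$, and $\omega_1, \dots, \omega_k$ closed holomorphic $2$-forms on $B$.
Set
\begin{equation}\label{eq_periods}
\chi_j = [\omega_j] + 2\pi i [Z], \qquad
\Lambda = \bigl\{ (\chi_1(\gamma), \dots, \chi_k(\gamma)) \mid \gamma \in H_2(B, \Z) \bigr\} \subset \C^k.
\end{equation}

\begin{proposition}\label{proposition_bundle}
Suppose that $\Lambda$ is a lattice in $\C^k$.
Then there are a holomorphic principal $\C^k/\Lambda$-bundle $\pi : M \to B$ and meromorphic $1$-forms $\theta_1, \dots, \theta_k$ on $M$ such that:
\begin{itemize}
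\item[(i)] $M$ is simply connected;
\item[(ii)] for every local equation $w$ of $Z$, the forms $\theta_j - dw/w$ are holomorphic;
\item[(iii)] $d\theta_j = \pi^* \omega_j$;
\item[(iv)] on each fibre over $B \setminus Z$, the $\theta_j$ restrict to the coordinate differentials of $\C^k$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a smooth Hermitian metric on $\cO(Z)$, and let $s$ be the canonical section.
Locally $|s|^2 = |w|^2 e^{-\psi}$ with $\psi$ smooth.
The form
\[
\rho = \partial \log |s|^2 = \frac{dw}{w} - \partial \psi
\]
is well defined on $B \setminus Z$.
Its differential is the curvature $\Theta = \partial \bar\partial \psi$, a smooth $(1,1)$-form on $B$ of class $-2\pi i [Z]$.

The closed $\C^k$-valued form $(\omega_j - \Theta)_j$ represents $(\chi_j)_j$, so its periods lie in $\Lambda$.
It is therefore the curvature of a connection $(\vartheta_1, \dots, \vartheta_k)$ on a smooth principal $\C^k/\Lambda$-bundle $\pi : M \to B$.
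Declare the $\vartheta_j$ and the pull-backs of the $(1,0)$-forms of $B$ to be of type $(1,0)$.
Since $d\vartheta_j = \pi^*(\omega_j - \Theta)$ has no component of type $(0,2)$, this almost complex structure is integrable.
It makes $M$ a holomorphic principal bundle.

Put $\theta_j = \vartheta_j + \pi^* \rho$.
Properties (iii) and (iv) are immediate.
The form $\theta_j - dw/w = \vartheta_j - \partial \psi$ is smooth of type $(1,0)$, and its differential $\pi^* \omega_j$ has type $(2,0)$.
It is thus holomorphic, which gives (ii).

Finally, $\pi_2(B) = H_2(B, \Z)$ by the Hurewicz theorem.
The connecting homomorphism $\pi_2(B) \to \pi_1(\C^k/\Lambda) = \Lambda$ is, up to sign, integration of the curvature.
It is onto by the definition of $\Lambda$, and (i) follows from the homotopy exact sequence.
\end{proof}

For a single form, the hypothesis is easy to check.

\begin{lemma}\label{lemma_lattice}
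Suppose that $B$ is K\"ahler and $k = 1$, and that $\omega_1$ is nonzero with periods in $2\pi i\, \Q(i)$.
Then $\Lambda$ is a lattice in $\C$, for every $Z$.
\end{lemma}

\begin{proof}
The group $\Lambda$ is finitely generated and contained in $2\pi i\, \Q(i)$, so it is discrete.
If it had rank at most $1$, then $\chi_1$ would be a complex multiple of a real class.
This is impossible, because its $(2,0)$-component is nonzero while its $(0,2)$-component vanishes.
\end{proof}

\subsection{Connections on Line Bundles}

We keep the setting of proposition \ref{proposition_bundle}, and $s$ still denotes the canonical section of $\cO(Z)$.

\begin{lemma}\label{lemma_connection}
Let $L$ be a line bundle on $B$ with $L^N \simeq \cO(Z)$ for some $N \ge 1$.
Then $\pi^* L$ has a holomorphic connection $\nabla^0$ such that
\begin{equation}\label{eq_connection}
\nabla^0 \sigma = \tfrac 1N\, \theta_1\, \sigma
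\end{equation}
for every local $N$-th root $\sigma$ of $s$ outside $Z$.
Its curvature is $\frac 1N \pi^* \omega_1$.
Moreover, $s\theta_j \in H^0(M, \Omega^1_M \otimes \pi^* L^N)$ for all $j$.
\end{lemma}

\begin{proof}
Two local roots of $s$ differ by a constant factor, so \eqref{eq_connection} defines a connection outside $\pi^{-1}(Z)$.
Let $e$ be a local frame of $L$ and write $s = w e^N$.
Then $\sigma = w^{1/N} e$, whence
\[
\nabla^0 e = \tfrac 1N \Bigl( \theta_1 - \frac{dw}{w} \Bigr) e.
\]
This is holomorphic by proposition \ref{proposition_bundle} (ii), and so is $w\theta_j$.
The curvature is given by (iii).
\end{proof}

\begin{corollary}\label{corollary_not_moishezon}
If $\omega_1 \neq 0$, then $M$ is neither K\"ahler nor Moishezon.
\end{corollary}

\begin{proof}
By lemma \ref{lemma_connection} with $N = 1$, the nonzero closed holomorphic $2$-form $\pi^* \omega_1$ represents a multiple of $c_1(\pi^* \cO(Z))$, which is a class of type $(1,1)$.
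This contradicts the Hodge decomposition, which holds on compact K\"ahler manifolds and on Moishezon manifolds.
\end{proof}

\section{Quotients of Ramified Coverings of Tori}\label{section_bases}

\subsection{The Quotient and its Fundamental Group}\label{subsection_quotient}

Let $A = \C^m/\Gamma$ be a complex torus of dimension $m \ge 2$, and let $A[2]$ be its set of $2$-torsion points.
Consider a connected compact complex manifold $Y$, with a holomorphic involution $\iota$ and a finite surjective holomorphic map $f : Y \to A$.
We call $(Y, \iota, f)$ a \emph{symmetric covering} of $A$ if:
\begin{itemize}
\item[(i)] $f \circ \iota = -f$;
\item[(ii)] $f_* : \pi_1(Y) \to \pi_1(A)$ is an isomorphism;
\item[(iii)] each $a \in A[2]$ has a single preimage $y_a$.
\end{itemize}
The simplest example is $Y = A$.

The fixed points of $\iota$ are exactly the $y_a$.
They are isolated, so near each of them $\iota$ is $t \mapsto -t$ in suitable coordinates $t = (t_1, \dots, t_m)$.
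Let $\widetilde Y$ be the blow-up of $Y$ at these points.
Near a point of an exceptional divisor we have, up to a permutation of the $t_j$, coordinates $(u, v) = (u, v_2, \dots, v_m)$ with
\begin{equation}\label{eq_chart}
t = (u, uv_2, \dots, uv_m), \qquad \iota(u, v) = (-u, v).
\end{equation}
Thus $B = \widetilde Y/\iota$ is a compact complex manifold, with local coordinates $(w, v)$ where $w = u^2$.
It is projective if $Y$ is.

The quotient map $g : \widetilde Y \to B$ is a double covering, branched along a smooth divisor $D$.
It determines a line bundle $L$ on $B$ with $L^2 \simeq \cO(D)$, and an anti-invariant section $\sigma$ of $g^*L$ whose square is the canonical section $s$ of $\cO(D)$.
In the chart \eqref{eq_chart}, $\sigma = u e$ for a local frame $e$ of $L$.

For $Y = A$, the next lemma is due to Spanier \cite{spanier}.

\begin{lemma}\label{lemma_simply_connected}
The manifold $B$ is simply connected.
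\end{lemma}

\begin{proof}
Blowing up points does not change the fundamental group.
By (ii), the fibre product $\widehat Y = \widetilde Y \times_A \C^m$ is therefore the universal covering of $\widetilde Y$.
We have $B = \widehat Y/G$, where $G = \Gamma \rtimes \{\pm 1\}$ acts properly discontinuously.
The group $G$ is generated by the involutions
\[
(y, z) \longmapsto (\iota y, \lambda - z), \qquad \lambda \in \Gamma.
\]
Each of them has a fixed point: take $z = \lambda/2$, and $y$ in the exceptional divisor lying over the class of $\lambda/2$ in $A[2]$.
By Armstrong's theorem \cite{armstrong}, $\pi_1(B)$ is the quotient of $G$ by the subgroup generated by the elements that have a fixed point.
It is thus trivial.
\end{proof}

\subsection{Twisted One-Forms}

Let $z_1, \dots, z_m$ be the linear coordinates of $\C^m$, and let $\alpha_j$ be the pull-back of $dz_j$ to $\widetilde Y$.
These forms are closed and anti-invariant, and $\alpha_1 \wedge \dots \wedge \alpha_m \not\equiv 0$.

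\begin{lemma}\label{lemma_forms}
\begin{itemize}
\item[(i)] Each $\sigma \alpha_j$ descends to an element of $H^0(B, \Omega^1_B \otimes L)$.
\item[(ii)] If $df$ vanishes at all the points $y_a$, each $\sigma^{-1} \alpha_j$ descends to an element of $H^0(B, \Omega^1_B \otimes L^{-1})$.
\item[(iii)] Each $\alpha_j \wedge \alpha_l$ descends to a closed holomorphic $2$-form on $B$.
If $\Gamma = \Z[i]^m$, its periods lie in $\Q(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
All these objects are invariant, so they descend to $B \setminus D$.
Near $y_a$, the function $z_j \circ f - z_j(a)$ is odd in $t$.
It vanishes to order at least $\nu$, where $\nu = 1$ in general and $\nu = 3$ under the hypothesis of (ii).
In the chart \eqref{eq_chart} it therefore equals $u^\nu h_j(w, v)$ with $h_j$ holomorphic, and
\begin{equation}\label{eq_local_form}
u^{2 - \nu} \alpha_j = \tfrac \nu 2\, h_j\, dw + w\, dh_j.
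\end{equation}
This proves (i) and (ii).
Taking $\nu = 1$ in \eqref{eq_local_form}, we see that $w\, \alpha_j \wedge \alpha_l$ is a holomorphic form divisible by $w$, so $\alpha_j \wedge \alpha_l$ is holomorphic on $B$.

If $\Gamma = \Z[i]^m$, the form $dz_j \wedge dz_l$ has periods in $\Z[i]$, and so has its pull-back to $\widetilde Y$.
The map $g_* : H_2(\widetilde Y, \Q) \to H_2(B, \Q)$ is onto, which gives the last assertion.
\end{proof}

\subsection{A Covering with Vanishing Differential at the Fixed Points}

We will use the following Lefschetz theorem for cyclic coverings, see \cite{cornalba} and also \cite{nori}.

\begin{theorem}[Cornalba]\label{theorem_cornalba}
Let $X$ be a connected projective manifold of dimension at least $2$, $\mathcal L$ an ample line bundle on $X$, and $r$ a section of $\mathcal L^d$ with smooth zero divisor.
Then the cyclic covering $X' = \{t \in \mathcal L \mid t^d = r\}$ is connected, and $\pi_1(X') \to \pi_1(X)$ is an isomorphism.
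\end{theorem}

\begin{proposition}\label{proposition_covering}
Every abelian variety $A$ of dimension $m \ge 2$ has a symmetric covering $(Y, \iota, f)$ such that $Y$ is projective and $df$ vanishes at all the points $y_a$.
\end{proposition}

\begin{proof}
Let $q : A \to A/\pm 1$ be the quotient map, and let $\mathcal F \subset q_* \cO_A$ be the coherent sheaf of odd functions.
Choose an ample line bundle $H$ on $A/\pm 1$ such that $\mathcal F \otimes H^3$ is globally generated, and set $\mathcal L = q^* H$.
The involution $-1$ has a natural lift $\epsilon$ to $\mathcal L$, and the sections of $\mathcal F \otimes H^3$ are the odd sections of $\mathcal L^3$.

These sections vanish on $A[2]$.
By global generation they have no other common zero, and their differentials span the cotangent space at each point of $A[2]$.
By Bertini's theorem on $A \setminus A[2]$, we can choose odd sections $r_1, \dots, r_m$ whose divisors are smooth and have normal crossings, and whose differentials are independent at each point of $A[2]$.
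Define
\[
Y = \bigl\{ (x; t_1, \dots, t_m) \mid x \in A,\ t_j \in \mathcal L_x,\ t_j^3 = r_j(x) \bigr\},
\]
and let $f$ be the projection to $A$.
Because of the normal crossings, $Y$ is smooth, and $f$ is a composition of $m$ cyclic triple coverings, each branched along a smooth ample divisor.
By theorem \ref{theorem_cornalba}, $Y$ is connected and $f_*$ is an isomorphism on fundamental groups.

Since the $r_j$ are odd, the formula $\iota(x; t_1, \dots, t_m) = (-x; -\epsilon t_1, \dots, -\epsilon t_m)$ defines an involution of $Y$ with $f \circ \iota = -f$.
A point $a \in A[2]$ has the single preimage $y_a = (a; 0, \dots, 0)$.
In a local frame of $\mathcal L$, the $r_j$ are coordinates on $A$ at $a$, and the $t_j$ are coordinates on $Y$ at $y_a$.
In these coordinates $f(t) = (t_1^3, \dots, t_m^3)$, so $df$ vanishes at $y_a$.
\end{proof}

\section{Simply Connected Examples}\label{section_examples}

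\subsection{Torsion-Free Connections}

\begin{theorem}\label{theorem_torsion_free}
For every $n \ge 3$ there is a simply connected compact complex manifold $M$ of dimension $n$, neither K\"ahler nor Moishezon, with a torsion-free branched holomorphic affine connection.
It is a principal elliptic bundle over a projective manifold.
\end{theorem}

\begin{proof}
Let $m = n - 1$ and $A = \C^m/\Z[i]^m$.
Take the symmetric covering of proposition \ref{proposition_covering}, and let $B$, $D$, $L$, $s$, $\sigma$, $\alpha_j$ be as in section \ref{section_bases}.
The manifold $B$ is projective, and it is simply connected by lemma \ref{lemma_simply_connected}.
Set
\[
\omega = 2\pi i\, \alpha_1 \wedge \alpha_2.
\]
By lemmas \ref{lemma_forms} (iii) and \ref{lemma_lattice}, proposition \ref{proposition_bundle} applies with $k = 1$, $\omega_1 = \omega$ and $Z = D$.
It gives a simply connected elliptic bundle $M \to B$ and a meromorphic form $\theta$ with $d\theta = \omega$.
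By corollary \ref{corollary_not_moishezon}, $M$ is neither K\"ahler nor Moishezon.

On $M$, consider the bundle of rank $n$
\[
E = E_0 \oplus E_1 \oplus \dots \oplus E_m, \qquad E_0 = L^2, \qquad E_j = L \quad (1 \le j \le m).
\]
Lemma \ref{lemma_connection}, with $N = 2$, gives a holomorphic connection $\nabla^0$ on $E$ that preserves the summands.
Outside $D$ we regard $\sigma$ as a local square root of $s$, and the $\alpha_j$ as local closed forms.
There we have
\[
\nabla^0 \sigma = \tfrac 12 \theta\, \sigma, \qquad \nabla^0 s = \theta\, s.
\]
Define $\varphi = (\varphi^0, \dots, \varphi^m)$ by
\begin{equation}\label{eq_solder}
\varphi^0 = s\, \theta, \qquad \varphi^j = \sigma \alpha_j \quad (1 \le j \le m).
\end{equation}
By lemmas \ref{lemma_connection} and \ref{lemma_forms} (i), $\varphi$ is a holomorphic section of $\Omega^1_M \otimes E$.
It is generically invertible, because the $\alpha_j$ generically form a coframe of $B$ and $\theta$ is nonzero on the general fibre.
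The torsion of $\nabla^0$ is
\begin{equation}\label{eq_torsion}
d^{\nabla^0} \varphi^0 = s\, (\theta \wedge \theta + d\theta) = 2\pi i\, s\, \alpha_1 \wedge \alpha_2, \qquad
d^{\nabla^0} \varphi^j = \tfrac 12\, \sigma\, \theta \wedge \alpha_j.
\end{equation}

To cancel it, we add to $\nabla^0$ the $\End E$-valued $1$-form $P$ whose only nonzero blocks are
\begin{align*}
P^j_0 &= \tfrac 12\, \sigma^{-1} \alpha_j && \text{with values in } \Hom(E_0, E_j) = L^{-1} \quad (1 \le j \le m), \\
P^0_2 &= -2\pi i\, \sigma \alpha_1 && \text{with values in } \Hom(E_2, E_0) = L.
\end{align*}
The block $P^0_2$ is holomorphic by lemma \ref{lemma_forms} (i).
The blocks $P^j_0$ are holomorphic by lemma \ref{lemma_forms} (ii), and this is the only place where the vanishing of $df$ is used.
Thus $\nabla = \nabla^0 + P$ is a holomorphic connection on $E$.
Since $\sigma^2 = s$, we have
\[
(P \wedge \varphi)^0 = P^0_2 \wedge \varphi^2 = -2\pi i\, s\, \alpha_1 \wedge \alpha_2, \qquad
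(P \wedge \varphi)^j = P^j_0 \wedge \varphi^0 = \tfrac 12\, \sigma\, \alpha_j \wedge \theta.
\]
Comparing with \eqref{eq_torsion}, we get $d^\nabla \varphi = d^{\nabla^0} \varphi + P \wedge \varphi = 0$ outside $D$, hence everywhere.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The form $P$ is traceless, so the curvature of $\nabla$ has trace $\frac{n+1}{2}\, \omega \neq 0$.
This agrees with statement (a) of the introduction.
\item[(ii)] Outside the branching divisor, the local coframe $(\theta, \alpha_1, \dots, \alpha_m)$ satisfies the Maurer--Cartan equations of the product of the complex Heisenberg group with $\C^{n-3}$.
The connection has constant coefficients in this coframe, so it is locally homogeneous there.
\end{itemize}
\end{remark}

\subsection{Trivial Canonical Bundle}

\begin{theorem}\label{theorem_calabi_yau}
There is a simply connected compact complex threefold with trivial canonical bundle that has a branched holomorphic affine connection.
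\end{theorem}

\begin{proof}
Apply subsection \ref{subsection_quotient} to $Y = A = \C^2/\Z[i]^2$.
Then $B$ is a projective Kummer K3 surface, and $\omega = 2\pi i\, \alpha_1 \wedge \alpha_2$ vanishes nowhere on it.
Let $Z$ be an ample effective divisor on $B$, with canonical section $s_Z$.
By lemmas \ref{lemma_forms} (iii) and \ref{lemma_lattice}, proposition \ref{proposition_bundle} gives a simply connected elliptic bundle $\pi : M \to B$ and a form $\theta$.
The relative tangent bundle of a principal torus bundle is trivial, so $K_M = \pi^* K_B$ is trivial.

By lemma \ref{lemma_connection}, all the powers of $\pi^* \cO(Z)$ have holomorphic connections.
For $l$ large, the bundle $\Omega^1_B(lZ)$ has two generically independent sections $\eta_1, \eta_2$.
We take
\[
E = \pi^* \bigl( \cO(Z) \oplus \cO(lZ) \oplus \cO(lZ) \bigr), \qquad \varphi = (s_Z \theta, \eta_1, \eta_2),
\]
with the direct sum connection.
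\end{proof}

\subsection{Algebraic Dimension Zero}

Let $F = \Q[x]/(x^4 + x + 1)$.
This quartic field has no real embedding, and the Galois group of its normal closure is the symmetric group $\mathfrak S_4$.
Denote its complex embeddings by $\tau_1$, $\tau_2$, $\tau_3 = \bar\tau_1$, $\tau_4 = \bar\tau_2$.
The map $\tau = (\tau_1, \tau_2)$ identifies $F \otimes \R$ with $\C^2$.

\begin{lemma}\label{lemma_no_divisor}
Let $\mathfrak m$ be a finitely generated subgroup of $F^k$ that spans it over $\Q$.
Then every meromorphic function on the torus $X = \C^{2k}/\tau(\mathfrak m)$ is constant.
\end{lemma}

\begin{proof}
We have $H^1(X, \C) = \Hom_\Q(F^k, \C) = V_1 \oplus \dots \oplus V_4$, where $V_j$ is the space of $\tau_j$-semilinear maps, and $H^{1,0} = V_1 \oplus V_2$.
Therefore $H^2(X, \C) = \bigoplus_{j \le l} V_j \wedge V_l$.
The field automorphisms of $\C$ fix the rational classes, and they permute the $V_j$ through the full group $\mathfrak S_4$.
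So a nonzero rational class has a nonzero component in $V_1 \wedge V_1$ or in $V_1 \wedge V_2$, and it is not of type $(1,1)$.
Since $X$ is K\"ahler, it follows that $X$ contains no hypersurface.
\end{proof}

\begin{theorem}\label{theorem_dimension_zero}
There is a simply connected compact complex sixfold without nonconstant meromorphic functions that has a branched holomorphic affine connection.
\end{theorem}

\begin{proof}
Let $\cO_F$ be the ring of integers of $F$.
Apply subsection \ref{subsection_quotient} to $Y = A = (\C^2/\tau(\cO_F))^2$, with coordinates $(z_1, z_2)$ on the first factor and $(z_3, z_4)$ on the second.
We get a simply connected fourfold $B$.
Set
\[
Z = D, \qquad \omega_1 = 2\pi i\, \alpha_1 \wedge \alpha_3, \qquad \omega_2 = 2\pi i\, \alpha_2 \wedge \alpha_4.
\]

We first check that the group $\Lambda$ of \eqref{eq_periods} is a lattice.
On the $2$-cycle of $A$ spanned by $(a, b), (a', b') \in \cO_F^2$, the pair $(dz_1 \wedge dz_3, dz_2 \wedge dz_4)$ has period $\tau(ab' - a'b)$.
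The map $g_* : H_2(\widetilde Y, \Q) \to H_2(B, \Q)$ is onto.
Hence the periods of $(\omega_1, \omega_2)$ lie in $2\pi i\, \tau(F)$.
The divisor contributes multiples of $2\pi i\, (1, 1) = 2\pi i\, \tau(1)$, so $\Lambda \subset 2\pi i\, \tau(F)$.
The $2$-cycles of $A$ can be moved off $A[2]$, and then their images in $B$ do not meet $D$.
These images already give periods that span $2\pi i\, \tau(F)$ over $\Q$.
Thus $\Lambda = 2\pi i\, \tau(\mathfrak m)$ for a finitely generated subgroup $\mathfrak m$ spanning $F$, and $\Lambda$ is a lattice.

Proposition \ref{proposition_bundle} now gives a simply connected sixfold $M \to B$ and forms $\theta_1, \theta_2$.
By lemmas \ref{lemma_connection} and \ref{lemma_forms} (i), the data
\[
E = (L^2)^{\oplus 2} \oplus L^{\oplus 4}, \qquad \varphi = (s\theta_1, s\theta_2, \sigma\alpha_1, \dots, \sigma\alpha_4),
\]
with the direct sum connection, form a branched holomorphic affine connection.

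By lemma \ref{lemma_no_divisor} with $k = 1$, a meromorphic function on $M$ is constant on the general fibre.
It therefore descends to $B$ and defines a meromorphic function on $A$.
The latter is constant by lemma \ref{lemma_no_divisor} with $k = 2$.
\end{proof}

\section{Manifolds of Dimension at Most Two}\label{section_surfaces}

\subsection{Statement and Preliminaries}

The following result completes the proof of theorem \ref{theorem_A}.

\begin{theorem}\label{theorem_surfaces}
A simply connected compact complex manifold of dimension $1$ or $2$ has no branched holomorphic affine connection.
\end{theorem}

On $\CP^1$, a line bundle with a holomorphic connection is trivial, and $\varphi$ would be a nonzero holomorphic $1$-form.
So let $S$ be a simply connected compact complex surface.
Since $b_1(S) = 0$, it is K\"ahler and has no nonzero holomorphic $1$-form, and a line bundle on $S$ is determined by its real Chern class.
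Fix a K\"ahler class $\kappa$.
In this section we use additive notation for line bundles, and $\equiv$ is equality of real classes.
We use the Hodge index theorem and Zariski's lemma on fibres \cite{bhpv}, together with the following facts.
\begin{itemize}
\item[(F1)] A $\Q$-line bundle $N$ with $N \cdot N > 0$ and $N \cdot \kappa > 0$ is big, by the Riemann--Roch theorem.
If only $N \cdot N \ge 0$ and $N \cdot \kappa > 0$, then $c_1(N)$ contains a closed positive current \cite[Section 4]{boucksom}.
\item[(F2)] A line bundle with a nonzero homomorphism to $\Omega^1_S$ is not big.
Indeed, a big line bundle makes $S$ projective, and then this is Bogomolov's theorem \cite{bogomolov}.
\item[(F3)] Let $\eta : N \to \Omega^1_S$ be a homomorphism, and let $T$ be a closed positive current in $c_1(N)$.
Then $T \wedge \eta = 0$.
Indeed, Demailly \cite{demailly} proves that $\eta$ is closed for the connection of the singular metric defined by $T$, and one applies $\bar\partial$ to this equation.
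\end{itemize}

\subsection{The Destabilizing Line Bundle}

Suppose from now on that $(E, \nabla, \varphi)$ is a branched holomorphic affine connection on $S$.

\begin{lemma}\label{lemma_destabilizing}
There is a line bundle $N$ on $S$ with nonzero homomorphisms $\beta : N \to \Omega^1_S$ and $\gamma : 2N \to \Omega^1_S$, such that $N \cdot \kappa > 0$, $N \cdot N = 0$, and $N \cdot C \ge 0$ for every curve $C$.
\end{lemma}

\begin{proof}
The real Chern classes of $E$ vanish, since $S$ is K\"ahler and $E$ has a holomorphic connection \cite{atiyah}.
In particular $\det E$ is trivial.
If $E$ were $\kappa$-stable, it would have a Hermitian--Einstein metric \cite{uhlenbeck-yau}, which would be flat because the Chern classes vanish.
Then $E$ would be trivial, and so not stable.
Hence there is an exact sequence
\[
0 \to N \to E \to (-N) \otimes \mathcal I_W \to 0,
\]
where $N \cdot \kappa \ge 0$ and $W$ is a finite subscheme.
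The equality $c_2(E) = 0$ says that $N \cdot N$ is the length of $W$.
Composing $\varphi$ with the projection gives a nonzero $\beta : N \to \Omega^1_S$.

If $N \cdot \kappa = 0$, the Hodge index theorem makes $N$ trivial, and $\beta$ is a nonzero holomorphic $1$-form.
So $N \cdot \kappa > 0$.
By (F1) and (F2), $N \cdot N = 0$, so $W$ is empty.
The second fundamental form of $N \subset E$ is a homomorphism $\gamma : 2N \to \Omega^1_S$.
It is nonzero, since otherwise $N$ would have a holomorphic connection, and $c_1(N)$ would vanish.
Finally, if $N \cdot C < 0$, then $N - \varepsilon C$ is big for small rational $\varepsilon > 0$ by (F1).
Then $N$ is big, against (F2).
\end{proof}

\begin{lemma}\label{lemma_effective}
Some positive multiple of $N$ has a nonzero section.
\end{lemma}

\begin{proof}
It is enough to show that $N$ is numerically an effective $\Q$-divisor.

Suppose first that $\beta \wedge \gamma \not\equiv 0$.
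By (F1), there is a closed positive current $T$ in $c_1(N)$.
By (F3), $T \wedge \beta = T \wedge \gamma = 0$, so $T$ is supported on the zero divisor of $\beta \wedge \gamma$.
It is thus an effective $\R$-divisor.
Its class is rational, so it is also the class of an effective $\Q$-divisor.

Suppose now that $\beta \wedge \gamma$ vanishes identically.
Then $\beta$ and $\gamma$ factor through the same saturated line subsheaf $N'$ of $\Omega^1_S$, and $N' = N + \Delta_1 = 2N + \Delta_2$ with $\Delta_1, \Delta_2$ effective.
If $N \cdot \Delta_1 > 0$, then $N + \varepsilon \Delta_1$ is big for small $\varepsilon$, and so is $N'$, against (F2).
Hence $N \cdot \Delta_1 = N \cdot \Delta_2 = 0$, and $N$ is orthogonal to all the components of these divisors.

Cancelling common components, write $N \equiv \Delta_1' - \Delta_2'$, with $\Delta_1', \Delta_2'$ effective and without common component.
From $N \cdot \Delta_2' = 0$ we get $\Delta_2' \cdot \Delta_2' = \Delta_1' \cdot \Delta_2' \ge 0$.
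By the Hodge index theorem, $\Delta_2' \equiv cN$ for some rational $c \ge 0$.
Therefore $(1 + c) N \equiv \Delta_1'$.
\end{proof}

\subsection{The Fibration and its Multiple Fibres}

\begin{lemma}\label{lemma_fibration}
There is a morphism $h : S \to \CP^1$ with connected fibres such that $\beta$ restricts to zero on the general fibre $C$, and $N \equiv tC$ for some $t > 0$.
\end{lemma}

\begin{proof}
Extract a root of the section given by lemma \ref{lemma_effective}, and resolve the singularities.
We get a K\"ahler surface $S'$, a generically finite map $p : S' \to S$ and a nonzero section $\xi$ of $p^*N$.
The zero divisor $\Delta'$ of $\xi$ is nonzero, and $\Delta' \cdot \Delta' = 0$.
The form $\eta = \xi\, p^*\beta$ is a nonzero holomorphic $1$-form on $S'$ that vanishes along $\Delta'$.

Let $A_0 \subset \Alb(S')$ be the subtorus generated by the Jacobians of the normalized components of $\Delta'$.
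The map $S' \to \Alb(S')/A_0$ contracts these components.
It is not constant, because $\eta$ is the pull-back of a $1$-form on the target.
It is not generically finite, because a nonzero divisor contracted by such a map has negative self-intersection.
Its Stein factorization is therefore a fibration $h'$ over a curve.
The form $\eta$ vanishes on the fibres of $h'$, and by Zariski's lemma $\Delta'$ is a sum of positive rational multiples of fibres.
Thus $p^*N$ has Iitaka dimension $1$, and so has $N$ \cite[Theorem 5.13]{ueno}.

Let $\Delta$ be the moving part of a positive-dimensional linear system $|lN|$.
Then $\Delta \cdot \Delta \ge 0$ and $0 \le N \cdot \Delta \le l\, N \cdot N = 0$.
By the Hodge index theorem, $\Delta$ is numerically proportional to $N$.
So $\Delta \cdot \Delta = 0$, and $|\Delta|$ has no base point and maps $S$ to a curve.
Let $h$ be the Stein factorization of this map.
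Its base is $\CP^1$, since $S$ has no holomorphic $1$-form, and $N \equiv tC$ with $t > 0$.
Finally, $p^*C \cdot \Delta' = 0$, so $p^*C$ is contained in fibres of $h'$.
Hence $\beta$ restricts to zero on the general $C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem_surfaces}]
For $b \in \CP^1$, let $C_b$ be the fibre of $h$ over $b$, and let $m_b$ be the greatest common divisor of the multiplicities of its components.
The saturation of $h^*K_{\CP^1}$ in $\Omega^1_S$ is $h^*K_{\CP^1} + R$, where $R = \sum_b (C_b - C_b^{\mathrm{red}})$.
By lemma \ref{lemma_fibration}, $\beta$ factors through this line bundle, with some effective zero divisor $R'$.
Thus
\[
R - R' \equiv (t + 2)\, C.
\]
In particular $R' \cdot C = 0$, so $R'$ is contained in fibres.
By Zariski's lemma, $R - R' = \sum_b c_b C_b$ with rational coefficients, and $\sum_b c_b = t + 2$.
This divisor is integral, so $m_b c_b \in \Z$.
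It is at most $R$, so $c_b < 1$.
Hence $c_b \le 1 - 1/m_b$ for all $b$, and
\[
\sum_b \Bigl( 1 - \frac 1{m_b} \Bigr) \ge t + 2 > 2.
\]
The orbifold $\CP^1$ with multiplicities $m_b$ is therefore hyperbolic, and its fundamental group is infinite.
As $h$ has connected fibres, this group is a quotient of $\pi_1(S)$.
This contradicts the simple connectedness of $S$.
\end{proof}

\end{document}
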